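\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\title[Special Lagrangian Fibrations on Grassmannians]{Special Lagrangian Torus Fibrations on Anticanonical Complements in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

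\begin{document}

\begin{abstract}
We study the Strominger--Yau--Zaslow conjecture for the complement of an anticanonical divisor in a Fano manifold, as proposed by Auroux. We prove that every Grassmannian of even dimension, and in particular every $\mathbb{P}^{2m}$, contains an irreducible anticanonical divisor whose complement has a complete Ricci-flat K\"ahler metric and a global special Lagrangian torus fibration. We first attach a doubly periodic monopole to each point of the complement, and show that the resulting hyperk\"ahler metric is complete. We then prove that the spectral curves of these monopoles define a proper map onto $\R^{2m}$ with connected special Lagrangian fibres. For $\mathbb{P}^2$ the divisor is a smooth cubic, which is the case settled by Collins--Jacob--Lin.
\end{abstract}

\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[2]{MSC2020 Class: 53C38, 53C26, 14J33, 14H60}

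\section{Introduction}

\subsection{Background}

Strominger--Yau--Zaslow conjectured that mirror Calabi--Yau manifolds carry dual fibrations by special Lagrangian tori \cite{SYZ}. Auroux extended this proposal to a Fano manifold $X$ with an anticanonical divisor $D$ \cite{Aur}. The complement $U=X\setminus D$ has a holomorphic volume form $\Omega$ with a pole along $D$, and two problems arise:
\begin{enumerate}
\item[(A)] find a complete Ricci-flat K\"ahler form $\omega$ on $U$ with volume form $|\Omega|^2$;
\item[(B)] find a fibration of $U$ by tori which are special Lagrangian for $(\omega,\Omega)$.
\end{enumerate}
For a toric boundary, both are solved by a flat metric.

Tian--Yau solved (A) for smooth $D$ \cite{TY}. Collins--Li solved it in dimension at least three when $D$ has two smooth proportional components meeting transversally \cite{CL}; see \cite{Ample} for recent work on normal crossing divisors with ample components. Less is known about (B). Collins--Jacob--Lin solved it for del Pezzo surfaces with smooth $D$ \cite{CJL}. In higher dimension they obtained infinitely many disjoint special Lagrangians in $U$ from one in $D$, but not a fibration. The fibrations of Goldstein \cite{Gold} and Gross \cite{Gross}, and those of Chan--Leung--Li on certain flag varieties \cite{CLL}, come from torus actions, and their K\"ahler forms are in general not Ricci-flat.

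Another source of examples is nonabelian Hodge theory. A Hitchin fibration \cite{Hit} becomes special Lagrangian after hyperk\"ahler rotation \cite{HT}. There are similar hyperk\"ahler structures on wild character varieties \cite{BB}, which are related to positroid varieties in Grassmannians \cite{STWZ}. The boundary divisors arising there have many components. We know of no earlier solution of (A) and (B) with $X$ Fano, $\dim X>2$ and $D$ irreducible. For irreducible $D$ the situation is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$(X,D)$ & Problem (A) & Problem (B)\\
\hline
del Pezzo surface, $D$ smooth & \cite{TY} & \cite{CJL}\\
\hline
Fano of dimension $>2$, $D$ smooth & \cite{TY} & \\
\hline
Grassmannian of even dimension, $D$ as below & this paper & this paper\\
\hline
\end{tabular}
\end{center}

\subsection{Main Result}

Let $X=\Gr(k,n)$ have even dimension $2m=k(n-k)>0$. By duality we assume $2k\le n$. We fix the following data:
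\begin{itemize}
\item an elliptic curve $E=\C/(\Z+\tau\Z)$;
\item an integer $r\geq1$ such that $r$ and $N:=r+k$ are both prime to $n$;
\item a stable bundle $Q$ on $E$ of rank $r$ and degree $n$.
\end{itemize}
Such an $r$ exists by the Chinese remainder theorem, because $k$ is even whenever $n$ is. We identify $X$ with $\Gr(k,H^1(E,Q^\vee))$. A point $x\in X$ then defines an extension
\[
0\longrightarrow \mathcal{O}_E^{\,k}\longrightarrow V_x\longrightarrow Q\longrightarrow 0 .
\]
Let $U\subseteq X$ be the locus where $V_x$ is stable, and let $D=X\setminus U$.

\begin{thm*}[Proposition \ref{prop_alg}, Theorem \ref{thm_hk} and Theorem \ref{thm_fib}]
The set $D$ is a prime divisor in $|-K_X|$, and the following hold.
\begin{enumerate}
\item There is a complete hyperk\"ahler structure on $U$ in which $I$ is the given complex structure, and $\Omega=(\omega_J+i\omega_K)^m/m!$ is a rational volume form on $X$ with a simple pole along $D$.
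\item There is a smooth, proper and surjective map $\pi:U\to\R^{2m}$ with connected fibres. Every fibre is a possibly singular special Lagrangian subvariety for $(\omega_I,\Omega)$, and every regular fibre is a torus.
\end{enumerate}
\end{thm*}

For $k=r=1$, the bundle $V_x$ is unstable exactly when $x$ lies in the span of an effective divisor of degree $m$ on $E\subseteq\mathbb{P}^{2m}$ \cite{LNa}. This gives the following special case.

\begin{cor*}
Let $D\subseteq\mathbb{P}^{2m}$ be the hypersurface of degree $2m+1$ swept out by the $m$-secant $(m-1)$-planes of an elliptic normal curve. Then $\mathbb{P}^{2m}\setminus D$ has a complete Ricci-flat K\"ahler metric and a special Lagrangian torus fibration over $\R^{2m}$.
\end{cor*}

In \S\ref{sect_mon} we attach to each $x\in U$ a monopole on $E\times\R$, starting from an explicit model metric, and we prove (1). In \S\ref{sect_spec} we study its monodromy around a closed geodesic of $E$, and we prove (2). Completeness of the metric and properness of $\pi$ both follow from one compactness statement (Proposition \ref{prop_cpt}): the Higgs field on $E\times\{0\}$ becomes unbounded as $x$ approaches $D$.

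\subsection{Further Remarks}

Firstly, several ideas are taken from earlier work. The holomorphic symplectic form on $U$ is the inverse of a Poisson structure of Feigin--Odesskii \cite{FO}, which Polishchuk extended to Grassmannians \cite{Pol}. Cherkis--Ward studied moduli of doubly periodic monopoles through spectral curves and Newton polygons, and described them, in the language of physics, as hyperk\"ahler spaces fibred by tori \cite{CW}. Mochizuki proved Kobayashi--Hitchin correspondences for such monopoles \cite{Mo1,Mo2}. Their relation to filtered bundles on an elliptic curve goes back to Kontsevich--Soibelman; see \cite{Mo2}. What we add is the construction of the metric on $X\setminus D$, its completeness, and the global properties of the fibration. We also give a direct proof of the existence theorem that we need.

Secondly, the theorem concerns a particular family of divisors. We make no claim about a general anticanonical divisor, or about Grassmannians of odd dimension. As in \cite{CJL}, the K\"ahler form is complete on $U$ and does not extend to $X$.

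Finally, the construction of $\pi$ uses the generator $1$ of the lattice $\Z+\tau\Z$. Any other primitive lattice vector can be used instead, and this changes the metric only by a constant factor.

\section{Preliminaries}

In this section, we describe the divisor $D$ and the symplectic form on its complement (Proposition \ref{prop_alg}). We then introduce the model metric and invert the Laplacian on suitable weighted spaces (Lemma \ref{lem_lin}). Throughout,
\[
S=\mathcal{O}_E^{\,k},\qquad \mu=n/N,\qquad \nu=n/r,\qquad \kappa=2\pi/\operatorname{Im}\tau .
\]
The letters $c,C,\delta$ denote positive constants which may change from line to line.

\subsection{Algebraic Part}

We use Atiyah's results \cite{At} for bundles on $E$ of coprime rank and degree. For such a bundle, being stable, semistable or simple are equivalent, and there is exactly one stable bundle with each determinant. Let $V$ be the stable bundle of rank $N$ with determinant $\det Q$. Thus $V_x\cong V$ for $x\in U$.

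A basis of $x$ is represented by a form $\beta\in\Omega^{0,1}(E,\Hom(Q,S))$, and $V_x$ is the smooth bundle $S\oplus Q$ with the operator $\db_x=\db_0+\beta$. The bundle of traceless endomorphisms splits smoothly as
\[
\fg=\fn_+\oplus\fl\oplus\fn_-,\qquad \fn_+=\Hom(Q,S),\qquad \fn_-=\Hom(S,Q),
\]
where $\fl$ is the block diagonal part. We write $\fg_x=(\fg,\db_x)$ and $\fz=H^0(E,\fl)$. The map $[\beta,\cdot\,]:\fz\to H^1(\fn_+)$ is injective, and its cokernel is $T_xX$.

For $x\in U$ we have $H^0(\fg_x)=H^1(\fg_x)=0$. So for each $b\in\Omega^{0,1}(E,\fn_+)$ there is a unique section $\xi_b$ of $\fg$ with $\db_x\xi_b=b$. Put
\begin{equation}\label{eq_sigma}
\sigma(b,b')=\int_E\tr(\xi_b\,b')\wedge dz .
\end{equation}
This is skew-symmetric by Stokes' theorem. The next proposition belongs to the circle of ideas in \cite{FO,Pol,LNe}.

\begin{prop}\label{prop_alg}
The set $U$ is nonempty and $D$ is a prime divisor. Formula \eqref{eq_sigma} defines a nondegenerate algebraic $2$-form on $U$, and $\sigma^m$ has a simple pole along $D$. In particular $D\in|-K_X|$.
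\end{prop}

\begin{proof}
Let $\mathcal{N}$ be the smooth irreducible stack of bundles $W$ of rank $N$ and determinant $\det Q$ with $H^1(W)=0$. Let $\mathcal{C}\to\mathcal{N}$ be the Grassmann bundle of $k$-planes $\Lambda\subseteq H^0(W)$. Let $\mathcal{C}^\circ$ be the open substack where $\Lambda\otimes\mathcal{O}_E\to W$ is a subbundle with stable quotient. This quotient is isomorphic to $Q$. An extension of $Q$ by $S$ has $H^1=0$ exactly when its $k$ components are linearly independent. Hence $\mathcal{C}^\circ$ is a gerbe over $X$. Since $\mathcal{C}$ is irreducible, $\mathcal{C}^\circ$ meets the open substack where $W\cong V$. Thus $U\neq\emptyset$.

Consider the spectral sequence of the filtration $\fn_+\subseteq\fn_+\oplus\fl\subseteq\fg_x$. We have $H^0(\fn_+)=H^1(\fn_-)=0$. By Serre duality, $H^0(\fn_-)\to H^1(\fl)$ is onto with kernel $T_x^*X$. So the cohomology of $\fg_x$ is computed, also in families, by the remaining differential
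\[
\Pi:T^*X\longrightarrow TX .
\]
Therefore $D$ is the zero set of $\det\Pi\in H^0(X,-2K_X)$, and it is a nonempty divisor. On $U$, the inverse of $\Pi$ sends $b$ to the $\fn_-$-component of $\xi_b$, so $\sigma=\Pi^{-1}$.

A Harder--Narasimhan stratum of $\mathcal{N}$ with ranks $r_i$ and degrees $d_i$ has codimension $\sum_{i<j}(d_ir_j-d_jr_i)$. This equals $1$ only when there are two factors and $d_1N-nr_1=1$. That equation has one solution with $0<r_1<N$. The corresponding stratum consists of the sums $W_1\oplus W_2$ of two stable bundles. It is irreducible, since such a sum is determined by $\det W_1$. Hence $D$ is irreducible, and $V_x=W_1\oplus W_2$ at a general point of $D$.

At such a point, $\ker\Pi=H^0(\fg_x)$ is spanned by a traceless diagonal element and a generator of $\Hom(W_2,W_1)$. Choose a tangent vector whose image in $\operatorname{coker}\Pi=H^1(\fg_x)$ is a generator $\epsilon$ of $\operatorname{Ext}^1(W_1,W_2)$. The derivative of $\Pi$ along this vector induces the map $[\epsilon,\cdot\,]:H^0(\fg_x)\to H^1(\fg_x)$, which is bijective by Serre duality. So $\det\Pi$ vanishes to order exactly two along $D$, and $\sigma^m$ has a simple pole.
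\end{proof}

\subsection{Analytic Part}

Let $M=E\times\R$, with coordinates $z=y_1+iy_2$ and $t$. Let $\widehat M=M\times\R/\Z$, with the further coordinate $\theta$, and put $u=t+i\theta$. This is a flat hyperk\"ahler manifold with K\"ahler forms
\[
\varpi_I=dy_1\wedge dy_2+dt\wedge d\theta,\qquad \varpi_J+i\varpi_K=-i\,dz\wedge du .
\]
All sections, forms and metrics on $\widehat M$ are taken to be independent of $\theta$. We write $\Delta$ for the Euclidean Laplacian. If a function on $M$ is subharmonic, its maximum over $E\times\{t\}$ is convex in $t$. In particular, bounded subharmonic functions are constant.

Fix $x\in U$ and pull $V_x$ back to $\widehat M$. The Chern connection $\nabla$ of a hermitian metric $h$ satisfies
\[
\nabla_t=\partial_t+\Phi,\qquad \nabla_\theta=i\Phi,\qquad \Phi:=\tfrac12h^{-1}\partial_th .
\]
The self-adjoint endomorphism $\Phi$ is the \emph{Higgs field}. We call $h$ a \emph{monopole metric} if $\Lambda F_h=0$, that is, if $\nabla$ is anti-self-dual. In this case
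\begin{equation}\label{eq_bog}
\nabla_t\Phi=i\Lambda_EF_h,\qquad \nabla^*\nabla\Phi=0 ,
\end{equation}
where $\Lambda_E$ is the contraction along $E$. Moreover, $\nabla$ defines an integrable operator $\db_L$ for each $L\in\{I,J,K\}$, and $2\db_L^*\db_L=\nabla^*\nabla$ on sections. We write $\db=\db_I$.

We use three standard facts.
\begin{enumerate}
\item[(H1)] On $\{|t|\le T\}$ there is a unique monopole metric with prescribed boundary values \cite{Don92}.
\item[(H2)] Let $h,h'$ be any two metrics, $f=h'^{-1}h$ and $0<a\le1$. Then \cite[\S4]{UY}
\[
a^{-1}\Delta\tr f^a\ \ge\ c\,|f^{-a/2}\partial_{h'}f^a|^2-C\big(|\Lambda F_h|+|\Lambda F_{h'}|\big)\tr f^a .
\]
\item[(H3)] If a monopole metric is mutually bounded with a reference metric of bounded geometry on a ball, then all its derivatives are bounded on a smaller ball \cite{BS}.
\end{enumerate}

Let $h_S$ be the standard metric on $S$. Let $h_Q$ and $h_V$ be Hermite--Einstein metrics on $Q$ and $V_x$ with the same determinant. Then
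\[
h_+=e^{\kappa\mu t^2}h_V,\qquad h_-=h_S\oplus e^{\kappa\nu t^2}h_Q
\]
are monopole metrics on $V_x$ and on the split bundle $(S\oplus Q,\db_0)$ respectively. Denote their Chern connections by $\nabla^\pm$. Their Higgs fields are $\kappa\mu t$ and $0\oplus\kappa\nu t$. The elements of $\fz$ are parallel for $\nabla^-$.

\begin{defn}
A \emph{model metric} on $V_x$ is a metric $h_0$ which equals $h_\pm$ for $\pm t\ge1$ and has determinant $e^{\kappa nt^2}\det h_Q$.
\end{defn}

We fix one. For $t\le-1$, the norms on $\fn_+,\fl,\fn_-$ are $\rho^{-1},1,\rho$ times fixed norms, where $\rho=e^{\kappa\nu t^2/2}$. Since $\beta$ takes values in $\fn_+$, the Chern connection of $h_0$ differs from $\nabla^-$ by $O(e^{-ct^2})$, together with all covariant derivatives. Hence $h_0$ has bounded geometry on $\widehat M$, and $\Lambda F_{h_0}=O(e^{-ct^2})$.

For a section $s$ of $\fg$ on $E\times\{t\}$, let $\bar s$ be $0$ if $t\ge1$, and the orthogonal projection of $s$ to $\fz$ if $t\le-1$. The restrictions $\nabla^\pm_E$ of the model connections to $E$ do not depend on $t$. So, uniformly for $\pm t\ge1$,
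\begin{equation}\label{eq_poinc}
\int_E|\nabla^\pm_Es|^2\ \ge\ c\int_E|s-\bar s|^2 .
\end{equation}

Let $C^j_\delta$ be the space of sections whose H\"older $C^{j,1/2}$-norms on unit balls of $\widehat M$, taken with respect to $h_0$ and its Chern connection, are $O(e^{-\delta|t|})$. Fix a cut-off function $\chi(t)$ equal to $1$ for $t\le0$ and to $0$ for $t\geq1$.

\begin{defn}
A section or form with values in $\fg$ is \emph{decaying} if it lies in $\bigcap_jC^j_\delta$ for some $\delta>0$. A section is \emph{admissible} if it is the sum of a decaying section and an element of $\chi\fz$.
\end{defn}

\begin{lem}\label{lem_lin}
Let $\nabla$ be the Chern connection of $h_0e^s$, where $s$ is admissible. For all small $\delta>0$, the operator
\[
\nabla^*\nabla:\ C^{j+2}_\delta(\fg)\oplus\chi\fz\longrightarrow C^j_\delta(\fg)
\]
is an isomorphism.
\end{lem}

\begin{proof}
An element of the kernel is parallel, by integration by parts. It tends to $0$ as $t\to+\infty$, so it vanishes.

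After conjugation by $e^{s/2}$, the connection differs by a decaying form from an $h_0$-unitary connection which equals $\nabla^\pm$ for $\pm t\ge1$. This changes the operator by a compact one. So it suffices to prove surjectivity for the latter connection.

Hardy's inequality applied to $|v|$, together with \eqref{eq_poinc} for $1\le t\le2$, gives
\[
\int_M(1+t^2)^{-1}|v|^2\le C\int_M|\nabla v|^2
\]
for compactly supported $v$. Hence, for $f\in C^j_\delta$, the equation $\nabla^*\nabla v=f$ has a solution for which both integrals are finite. For $t\le-1$ we have $-\bar v''=\bar f$ and $\bar v'\in L^2$. So $\bar v$ converges at the rate $e^{\delta t}$ to an element of $\fz$. On either end, \eqref{eq_poinc} shows that $Y(t)=\|v-\bar v\|_{L^2(E)}$ satisfies $Y''\ge cY-Ce^{-\delta|t|}$ weakly. As $Y$ cannot grow exponentially, $Y=O(e^{-\delta|t|})$ when $\delta^2<c$. The Schauder estimates complete the proof.
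\end{proof}

\section{Extensions vs.\ Monopoles}\label{sect_mon}

In this section, we deform the model metric to a monopole metric (Theorem \ref{thm_KH}). We then show that the $L^2$-metric on the resulting family of monopoles is a complete hyperk\"ahler metric on $U$ (Theorem \ref{thm_hk}).

\subsection{Statement of Results}

\begin{thm}\label{thm_KH}
For each $x\in U$ there is a unique monopole metric $h$ on $V_x$ which is mutually bounded with $h_0$ and has the same determinant. It has the form $h_0e^s$ with $s$ admissible.
\end{thm}

Another choice of $\beta$ or $h_0$ changes the model by a bounded factor. So the Chern connection $A_x$ of $h$ depends only on $x$, up to isomorphism.

\begin{thm}\label{thm_hk}
The $L^2$-metric of the family $(A_x)$ is a complete hyperk\"ahler metric on $U$. The complex structure $I$ is the given one, and $\omega_J+i\omega_K$ is a nonzero constant multiple of $\sigma$.
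\end{thm}

\subsection{Existence and Asymptotics}

\begin{proof}[Proof of Theorem \ref{thm_KH}]
\emph{Existence.} We follow the method of Uhlenbeck--Yau \cite{UY}. By (H1), there is a monopole metric $h_0f_T$ on $\{|t|\le T\}$ with $f_T=1$ on the boundary. Uniqueness in rank one gives $\det f_T=1$. By (H3), it is enough to bound $m_T=\max\tr f_T$ independently of $T$.

Suppose that $m_T\to\infty$ along a sequence, and put $f=f_T/m_T\le1$. By (H2), $\Delta\tr f\ge-Ce^{-ct^2}$, and the boundary values of $\tr f$ tend to $0$. The maximum principle on the two ends gives a fixed $T_0$ such that $\max_{|t|\le T_0}\tr f\ge\frac12$ for large $T$. The mean value inequality then gives $\int_{|t|\le T_0+1}\tr f\ge c$.

We have $\tr f_T^a\ge N$, with equality on the boundary. So the outward normal derivative of $\tr f^a$ is nonpositive. Integrating (H2) gives
\[
\int_{|t|\le T}|\nabla^{h_0}f^a|^2\le C,
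\]
with $C$ independent of $a$ and $T$. A subsequence of the $f$ therefore converges almost everywhere to some $f_\infty\neq0$ with $\det f_\infty=0$. As $a\to0$, the powers $f_\infty^a$ converge to the orthogonal projection $p$ onto the image of $f_\infty$, and $\int_M|\nabla^{h_0}p|^2\le C$.

The function $\tr p$ is integer-valued and locally in $W^{1,2}$. So it is constant, and $0<\tr p<N$. The traceless part of $p$ then has constant nonzero norm. By \eqref{eq_poinc} on $t\ge1$, its energy is infinite. This is a contradiction.

\emph{Asymptotics.} Write the solution as $h=h_0f$, and consider the end $t\le-1$. Let $g$ range over a compact set of positive $\nabla^-$-parallel endomorphisms, and put
\[
Y_g(t)=\int_E\big(\tr(g^{-1}f)+\tr(f^{-1}g)-2N\big),\qquad e(t)=\int_E|\nabla^-f|^2 .
\]
Apply (H2) with $a=1$ to $h$ and $h_-g$, in both orders. This gives $Y_g''\ge c\,e-Ce^{-ct^2}$. Since $Y_g$ is bounded, $Y_g'\to0$ as $t\to-\infty$. Hence
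\[
\mathsf{E}(t):=\int_{-\infty}^te\ \le\ CY_g'(t)+Ce^{-ct^2}\ \le\ C\|f-g\|_{L^2(E)}\,e(t)^{1/2}+Ce^{-ct^2}.
\]
For each $t$, take $g$ to be the projection of $f(t)$ to the parallel endomorphisms. It is positive and stays in a compact set. By \eqref{eq_poinc} we get $\mathsf{E}\le C\mathsf{E}'+Ce^{-ct^2}$, so $\mathsf{E}$ decays exponentially.

It follows that $f$ converges exponentially, in $L^2$ on unit segments, to a parallel endomorphism of determinant one. By (H3) and interpolation, the same holds with all derivatives. The argument also applies on $t\geq1$, where the only positive parallel endomorphism of determinant one is the identity. So $s=\log f$ is admissible.

\emph{Uniqueness.} For two solutions $h,h'$, the function $\tr(h^{-1}h')+\tr(h'^{-1}h)-2N$ is bounded and subharmonic, and it tends to $0$ as $t\to+\infty$. So it vanishes.
\end{proof}

\subsection{The Hyperk\"ahler Structure}\label{subsect_hk}

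Put $A=A_x$. Let $\mathcal{H}_x$ be the space of decaying $1$-forms $\alpha$ on $\widehat M$, with skew-hermitian values in $\fg$, such that $d_A^+\alpha=0$ and $d_A^*\alpha=0$. For each $L\in\{I,J,K\}$, these equations say that the $(0,1)$-part of $\alpha$ for $L$ is killed by $\db_L$ and $\db_L^*$. So $\mathcal{H}_x$ is a quaternionic vector space. The K\"ahler forms of its $L^2$-metric are
\[
\omega_L(\alpha,\alpha')=-\int_{\widehat M}\tr(\alpha\wedge\alpha')\wedge\varpi_L .
\]

For $b\in\Omega^{0,1}(E,\fn_+)$, the form $\db(\chi\xi_b)=\chi b+\xi_b\,\db\chi$ is decaying. By Lemma \ref{lem_lin}, there is a unique admissible $\eta$ such that
\[
a_b=\db(\chi\xi_b-\eta)
\]
satisfies $\db^*a_b=0$. Let $\alpha_b\in\mathcal{H}_x$ be the form with $(0,1)$-part $a_b$.

\begin{lem}\label{lem_hodge}
The map $b\mapsto\alpha_b$ induces a complex linear isomorphism $T_xX\to(\mathcal{H}_x,I)$.
\end{lem}

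\begin{proof}
If $b$ vanishes in $T_xX$, then $\xi_b$ is the sum of an element of $\fz$ and a section of $\fn_+$. So $\chi\xi_b$ is admissible, and $a_b=0$. Conversely, suppose $a_b=0$. Then $\chi\xi_b=\eta$, because $H^0(\fg_x)=0$. Thus $\xi_b$ is bounded as $t\to-\infty$, and it has no $\fn_-$-component. The equation $\db_x\xi_b=b$ now shows that its $\fl$-component lies in $\fz$. So $b$ vanishes in $T_xX$.

For surjectivity, let $a=a_1+a_2\,d\bar u$ be the $(0,1)$-part of an element of $\mathcal{H}_x$, where $a_1$ is a form along $E$. Solve $\db_xv=a_1$ on each slice. Since $\db a=0$ and $H^0(\fg_x)=0$, we get $\partial_tv=2a_2$. So $a=\db v$, and $v$ decays as $t\to+\infty$. For $t\le-1$, the components of $v$ satisfy, in fixed norms,
\[
\partial_tv_+=O(\rho e^{\delta t}),\qquad \partial_tv_\fl=O(e^{\delta t}),\qquad \partial_tv_-=O(\rho^{-1}e^{\delta t}).
\]
The same holds for derivatives along $E$. Integrate the first estimate from $-1$ and the other two from $-\infty$. We obtain a smooth section $\xi$ of $\fl\oplus\fn_-$ on $E$ such that $v-\xi$ and its derivatives along $E$ have $h_0$-norm $O(e^{\delta t})$.

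The form $b=\db_x\xi$ is independent of $t$, and its $h_0$-norm tends to $0$ as $t\to-\infty$. So it takes values in $\fn_+$, and $\xi=\xi_b$. By elliptic regularity, $v-\chi\xi_b$ is decaying. Hence $a=a_b$.
\end{proof}

We next show that $A_x$ depends smoothly on $x$. Near $x_0\in U$, choose $\beta(x)$ holomorphic in $x$. Choose isomorphisms $g_x:V_{x_0}\to V_x$ of determinant one, smooth in $x$, with $g_{x_0}=1$. Pull back the holomorphic structure of $V_x$ on $\widehat M$ by $\exp((1-\chi)\log g_x)$, and call the result $\db^\sharp_x$. It equals $\db_{x_0}$ for $t\ge1$ and $\db_x$ for $t\le0$.

Keep the monopole metric of $x_0$ fixed. For self-adjoint $s\in C_\delta^{j+2}\oplus\chi\fz$, let $A(x,s)$ be the unitary connection with $(0,1)$-part $e^{s/2}\circ\db^\sharp_x\circ e^{-s/2}$. Since $\fz$ is $\nabla^-$-parallel, $i\Lambda F_{A(x,s)}$ is a smooth function of $(x,s)$ with values in $C^j_\delta$. Its $s$-derivative at $(x_0,0)$ is $\frac12\nabla^*\nabla$. By Lemma \ref{lem_lin} and the implicit function theorem, we obtain a smooth family of anti-self-dual connections in $A_{x_0}+C^{j+1}_\delta$. By uniqueness, these represent the $A_x$.

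The derivative $\dot A$ of this family in a direction $b$ has $(0,1)$-part $\db(\chi\xi_b)$, up to $\db$ of an admissible section. So $\dot A^{0,1}=a_b+\db\eta$ with $\eta$ admissible. The equation $d_A^+\dot A=0$ says that $\nabla^*\nabla$ kills the self-adjoint part of $\eta$. That part is therefore zero, and
\begin{equation}\label{eq_var}
\dot A=\alpha_b+d_A\eta .
\end{equation}

By Stokes' theorem, $\omega_L(d_A\eta,\alpha)=0$ whenever $\eta$ is admissible, $\alpha$ is decaying and $d_A^+\alpha=0$. So the three forms on $U$ given by Lemma \ref{lem_hodge} are locally pullbacks of constant forms. They are therefore smooth and closed, and they define a hyperk\"ahler structure by \cite[Lemma 6.8]{Hit}. Finally, Stokes' theorem gives
\[
(\omega_J+i\omega_K)(b,b')=i\int_{\widehat M}\tr\big(\db(\chi\xi_b)\wedge\db(\chi\xi_{b'})\big)\wedge dz\wedge du .
\]
The integrand is exact and supported in $0\le t\le1$. The boundary term at $t=0$ is a nonzero constant times $\sigma(b,b')$. This proves Theorem \ref{thm_hk} except for completeness.

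\subsection{Compactness}

For $x\in U$, put
\[
R(x)=\max_{E\times\{0\}}|\Phi|,\qquad \ell(x)=\|\Phi\|_{L^2(E\times[-1,1])}.
\]
By \eqref{eq_bog}, the function $|\Phi|$ and the largest eigenvalues of $\Phi$ and $-\Phi$ are subharmonic. In particular $R\le C\ell$. The maxima over $E$ of these two eigenvalues are convex in $t$, and their asymptotes are those of the models. Hence
\begin{equation}\label{eq_Phi}
-R\le\Phi-\kappa\mu t\le R\quad(t\ge0),\qquad \kappa\nu t-R\le\Phi\le R\quad(t\le0).
\end{equation}

\begin{prop}\label{prop_cpt}
A sequence $x_i\in U$ along which $R$ is bounded has a subsequence converging in $U$.
\end{prop}

\begin{proof}
Identify $V_{x_i}$ with $V$ by isomorphisms of determinant one. We obtain monopole metrics $h_i$ on $V$, and $k$-planes $\Lambda_i\subseteq H^0(V)$ spanning the subbundles $S$.

We first bound the metrics. There is $\varepsilon>0$ such that the metrics on $V\to E$ with a given determinant and with $\|i\Lambda_EF-\kappa\mu\|_{L^2}\le\varepsilon$ are all uniformly equivalent. This is the compactness argument of \cite{Don83}. Indeed, any sequence of such connections has a weak $W^{1,2}$-limit point modulo unitary gauge. For small $\varepsilon$ the limit bundle is semistable, by the Chern--Weil formula. The complex gauge transformations, normalized in $L^2$, then converge uniformly to a nonzero holomorphic map between stable bundles of the same slope. This map is an isomorphism, and the fixed determinant bounds the normalizing constants.

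Put $\Psi=\Phi-\kappa\mu t$. The function $Y(t)=\int_E|\Psi|^2$ satisfies $Y''=2\int_E|\nabla\Psi|^2$ and tends to $0$ as $t\to+\infty$. So $2\int_{t\ge1}|\nabla\Psi|^2\le Y(0)\le C$. By \eqref{eq_bog}, there are bounded times $t_i\ge1$ at which $h_i$ satisfies the $\varepsilon$-bound above. By \eqref{eq_Phi}, the $h_i$ are then uniformly equivalent to $h_V$ on every compact set. By (H3), after passing to a subsequence, $h_i$ converges to a monopole metric $h_\infty$, and $\Lambda_i$ converges to a $k$-plane $\Lambda$.

For $t\le0$ we have
\begin{equation}\label{eq_growth}
|v|_{h_\infty}\le Ce^{\kappa\nu t^2/2+C|t|}\,|v|_{h_V}\quad(v\in V),\qquad |s|_{h_\infty}\le C\|s\|\quad(s\in\Lambda).
\end{equation}
Both hold uniformly for the $h_i$. The first follows from \eqref{eq_Phi}. For the second, if $s\in\Lambda_i$, then $\log|s|_{h_i}$ is subharmonic and bounded above as $t\to-\infty$. So its maximum over $E$ is nondecreasing in $t$.

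Let $W\subseteq V$ be a subbundle which contains $j$ generically independent sections $s_1,\dots,s_j\in\Lambda$. Let $Y_W(t)$ be the average over $E$ of
\[
\log\big(\det h_\infty|_W/\det h_V|_W\big).
\]
Curvature decreases in subbundles, so $Y_W''\ge2\kappa\deg W$. On the other hand, $\log|s_1\wedge\dots\wedge s_j|_{h_V}$ is integrable on $E$. So Hadamard's inequality and \eqref{eq_growth} give
\[
Y_W(t)\le(\operatorname{rk}W-j)\kappa\nu t^2+C(1+|t|)\qquad(t\le0).
\]
Letting $t\to-\infty$, we get
\begin{equation}\label{eq_deg}
\deg W\le(\operatorname{rk}W-j)\,\nu .
\end{equation}

Take for $W$ the saturation of the image of $\Lambda\otimes\mathcal{O}_E$, with $j=\operatorname{rk}W$. Then $\deg W\le0$, so the $j$ sections trivialize $W$. Since $\Lambda\subseteq H^0(W)$, we have $j=k$. Thus $\Lambda\otimes\mathcal{O}_E$ is a subbundle of $V$. Applying \eqref{eq_deg} to the subbundles containing it shows that the quotient is semistable, hence stable. So $(V,\Lambda)$ lies in the open substack $\mathcal{C}^\circ$ from Proposition \ref{prop_alg}. It defines a point $x\in U$, and $x_i\to x$.
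\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_hk}]
The function $\ell$ is continuous. It is proper, by Proposition \ref{prop_cpt} and the inequality $R\le C\ell$. It is gauge invariant, and $i\Phi$ is the $\theta$-component of the connection. So \eqref{eq_var} gives $|d\ell(b)|\le\|\alpha_b\|_{L^2}$. A Riemannian manifold with a proper Lipschitz function is complete.
\end{proof}

\section{Monopoles vs.\ Spectral Curves}\label{sect_spec}

In this section, we pass to the complex structure $J$. We show that spectral curves define a proper integrable system over an affine space of dimension $m$, and that its fibres are connected. This gives the special Lagrangian fibration (Theorem \ref{thm_fib}).

\subsection{The Spectral Map}

We use the spectral curve of \cite{CW}. The functions $y_1+i\theta$ and $\zeta=y_2+it$ are local $J$-holomorphic coordinates on $\widehat M$. So the operators $\nabla_{y_1}-\Phi$ and $\nabla_{y_2}+i\nabla_t$ commute. At each point of $M$, let $G$ be the monodromy of the equation $\nabla_{y_1}s=\Phi s$ around the circle $y_1\in\R/\Z$ through that point. Then $\db_JG=0$. Therefore
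\[
P_x(w,\lambda)=\det(\lambda-G)
\]
is a holomorphic function of $w=e^{-i\kappa\zeta}\in\C^*$ and $\lambda$. Note that $|w|=e^{\kappa t}$.

The function $w$ identifies the cylinder $Z=(\R\tau/\Z\tau)\times\R\subseteq M$ with $\C^*$. The germs of $\db_J$-closed sections along $Z$ form a holomorphic bundle $\mathcal{E}_x$ on $\C^*$, and $G$ is a holomorphic automorphism of it.

The same constructions apply to the two models. Their monodromies are $G_+$ and $G_-=1_S\oplus G_Q$, where $|w|^{-\mu}G_+$ and $|w|^{-\nu}G_Q$ are unitary. On each end, the connection differs from that of the model by $O(e^{-\delta|t|})$. Duhamel's formula gives
\begin{equation}\label{eq_duh}
\begin{gathered}
|w|^{-\mu}(G-G_+)=O(|w|^{-\delta})\qquad(w\to\infty),\\
G-G_-=O(|w|^\delta),\qquad |w|^\nu(G^{-1}-G_-^{-1})=O(|w|^\delta)\qquad(w\to0).
\end{gathered}
\end{equation}
In each case we use that the normalized model transport has norm at most one.

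We also need the following standard fact.
\begin{enumerate}
\item[($*$)] Let $a=O(|w|^\delta)\,d\bar w/\bar w$ be a matrix-valued form on a punctured disc. Then $\db+a$ has a holomorphic frame near $0$ which tends to the identity at $0$.
\end{enumerate}
Indeed $a\in L^p$ for some $p>2$, and the frame is given by a Neumann series in the Cauchy transform. In particular it depends continuously on $a$.

The monopole on $\det V_x$ does not depend on $x$. So $(-1)^N\det G=\gamma w^n$ for a fixed constant $\gamma\ne0$.

\begin{defn}
Let $\mathcal{B}$ be the affine space of polynomials
\[
P=\lambda^r(\lambda-1)^k+\sum_{0<i<n}w^iP_i(\lambda)+\gamma w^n
\]
such that
\begin{itemize}
\item $P_i$ is a linear combination of the $\lambda^{N-j}$ with $iN/n\le j\le k+ir/n$;
\item $(\lambda-1)^{k-i}$ divides $P_i$ for $0<i<k$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem_base}
We have $\dim_\C\mathcal{B}=m$, and $P_x\in\mathcal{B}$ for every $x\in U$.
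\end{lem}

\begin{proof}
The pairs $(j,i)$ in the first condition are the interior lattice points of the triangle with vertices $(0,0)$, $(k,0)$ and $(N,n)$. This triangle has area $kn/2$ and $k+2$ boundary points. By Pick's formula it has $k(n-1)/2$ interior points. For given $i$, the index $j$ ranges over an interval of length $k-ki/n>k-i$. So $P_i$ involves at least $k-i$ consecutive monomials, and the divisibility conditions are independent. Thus
\[
\dim\mathcal{B}=\tfrac12k(n-1)-\tfrac12k(k-1)=m .
\]

The growth of $\bigwedge^jG$ is controlled by the sum of the $j$ largest eigenvalues of $\Phi$. So its trace is $O(|w|^{j\mu})$ at $\infty$ and $O(|w|^{\nu\max(j-k,0)})$ at $0$. This gives the first condition. By \eqref{eq_duh}, $P_x(0,\lambda)=\lambda^r(\lambda-1)^k$.

For small $w$, let $p$ be the spectral projection of $G$ for the $k$ eigenvalues near $1$. It is holomorphic, and it differs from the projection onto $S$ by $O(|w|^\delta)$. If $e_1,\dots,e_k$ is the standard frame of $S$, then $\db(pe_i)=p\,\db e_i=O(|w|^\delta)\,d\bar w/\bar w$ in $\mathcal{E}_x$. By ($*$), the image of $p$ has a holomorphic frame asymptotic to $(e_i)$. In this frame $G$ is holomorphic and tends to $1$, so
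\begin{equation}\label{eq_G1}
G|_{\operatorname{im}p}=1+wG_1(w)
\end{equation}
with $G_1$ holomorphic at $0$. Hence $P_x$ vanishes to order $k$ at $(w,\lambda)=(0,1)$. This is the second condition.
\end{proof}

We obtain a smooth map $\pi:U\to\mathcal{B}\cong\C^m$, given by $x\mapsto P_x$.

\begin{lem}\label{lem_comm}
The map $\pi$ is $J$-holomorphic. Its components Poisson commute for the holomorphic symplectic form $\sigma_J=\omega_K+i\omega_I$.
\end{lem}

\begin{proof}
The components of $\pi$ are polynomials in the functions $H=\tr G^j(w_0)$, where $j\ge1$ and $w_0\in\C^*$. By the mean value property, $H=\int_M\varphi(w)\tr G^j$ for a smooth compactly supported function $\varphi$. Varying the monodromy and using \eqref{eq_var}, we get
\[
dH(\alpha)=-j\int_M\varphi\,\tr\big(G^j(\alpha_{y_1}+i\alpha_\theta)\big),\qquad\alpha\in\mathcal{H}_x .
\]
This is complex linear in the $(0,1)$-part of $\alpha$ for $J$, so $H$ is $J$-holomorphic.

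Identify $1$-forms with their $(0,1)$-parts for $J$. Up to a constant, $\sigma_J(a,a')$ is the integral of $\tr(a\wedge a')\wedge d\zeta\wedge d(y_1+i\theta)$. So $dH=\sigma_J(v,\cdot\,)$, where $v$ is a constant multiple of the traceless part of $\varphi\,G^j\,d\bar\zeta$. The form $v$ is compactly supported and $\db_J$-closed. By Lemma \ref{lem_lin}, the Hamiltonian vector field of $H$ is $v-\db_J\eta$ for some admissible $\eta$. By Stokes' theorem, the bracket of two such functions is $\sigma_J(v,v')$. This vanishes, because $v$ and $v'$ are both multiples of $d\bar\zeta$.
\end{proof}

\subsection{Properness}

\begin{prop}\label{prop_proper}
The map $\pi$ is proper.
\end{prop}

\begin{proof}
We show that if $R=R(x)$ is large, then $G$ has an eigenvalue of modulus at least $e^{cR}$ at some point with $|t|\le1$. A bound on $P_x$ then bounds $R$, and Proposition \ref{prop_cpt} applies. All constants below are independent of $x$.

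Put $Y(t)=\int_E|\Phi|^2$. Since $|\Phi|$ is subharmonic, $\sqrt Y$ is convex. Its asymptotic slopes are those of the models, so $|(\sqrt Y)'|\le C$. As $Y''=2\int_E|\nabla\Phi|^2$, we get
\[
\int_{|t|\le1}|\nabla\Phi|^2\le CR .
\]
On the same region, $|\Phi|\le CR$ by \eqref{eq_Phi}, and $\int|\Phi|^2=\ell^2\ge cR^2$. By Chebyshev's inequality, it contains a $y_1$-circle on which
\[
\oint|\Phi|^2\ge cR^2,\qquad \oint|\nabla\Phi|^2\le CR .
\]

Along this circle the eigenvalues of $\Phi$ vary by $O(\sqrt R)$. Since $\tr\Phi=\kappa nt$ is bounded, the largest of them is at least $cR$. So there is an interval $(a_-,a_+)$, with $a_-\ge0$ and $a_+-a_-\ge cR$, which lies below the largest eigenvalue and contains no eigenvalue anywhere on the circle. Let $p$ be the spectral projection of $\Phi$ for the eigenvalues above this interval. Then
\[
\oint|\nabla p|\le CR^{-1}\oint|\nabla\Phi|\le CR^{-1/2}.
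\]

Let $\nabla_{y_1}s=\Phi s$, and put $q=|(1-p)s|/|ps|$. Then
\[
q'\le-(a_+-a_-)q+|\nabla p|(1+q)^2,\qquad (\log|ps|)'\ge a_+-|\nabla p|(1+q).
\]
Suppose that $q(0)\le1$ and that $R$ is large. Then $q\le2$ on $[0,1]$, $q(1)\le1$, and $|ps(1)|\ge e^{a_+-1}|ps(0)|$. Iterating, we see that the spectral radius of $G$ is at least $e^{a_+-1}$.
\end{proof}

\subsection{The Fibres}

\begin{lem}\label{lem_equi}
The map $\pi$ is surjective. Every component of every fibre is a compact $J$-analytic subvariety of dimension $m$, and $\sigma_J$ vanishes on its regular part. Every regular fibre is a finite union of tori.
\end{lem}

\begin{proof}
The variety $(U,I)$ is affine of dimension $2m$, so its homology vanishes above degree $2m$. A compact subvariety of the K\"ahler manifold $(U,J)$ has nonzero homology class. So it has dimension at most $m$. Since $\dim\mathcal{B}=m$, every component of every fibre has dimension exactly $m$. Hence $\pi$ is flat and open. Being proper, it is surjective.

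By Lemma \ref{lem_comm} and Liouville's theorem, the regular fibres are unions of $\sigma_J$-Lagrangian tori. It remains to treat the other fibres, and we may assume $m\ge2$. The integral of $\sigma_J\wedge\bar\sigma_J\wedge\omega_J^{m-2}$ over a component is nonnegative, and it vanishes only if $\sigma_J$ vanishes there. All fibres, counted with multiplicities, are homologous. The integral is zero on a regular fibre, so it is zero on every component.
\end{proof}

\begin{lem}\label{lem_conn}
The fibres of $\pi$ are connected.
\end{lem}

\begin{proof}
By Stein factorization, it suffices to treat a general $P\in\mathcal{B}$.

\emph{The curve.} If $k\geq2$, then $k(n-k)/n\ge1$, so $P_k$ contains a monomial with unconstrained coefficient. If $k=1$, there are no divisibility conditions at all. Varying such a coefficient, we see that for general $P$ the curve $\Sigma=\{P=0\}\subseteq(\C^*)^2$ is smooth, and $P$ has $k$ distinct tangent lines at $(0,1)$. Since $N$ is prime to $n$, the projection $w$ is totally ramified over $\infty$, so $\Sigma$ is connected. Its closure in the toric surface of the Newton triangle has arithmetic genus $k(n-1)/2$ \cite{Kh}, and its only possible singularity is the ordinary $k$-fold point. So the smooth compactification $\overline\Sigma$ has genus $m$.

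\emph{The eigenlines.} For $x\in\pi^{-1}(P)$, let $L_x$ be the eigenline bundle of $G$ on $\Sigma$, with its induced metric. We claim that near each puncture the eigenprojection is bounded, and that $L_x$ is holomorphically and boundedly isomorphic to a hermitian line bundle independent of $x$.

At the $k$ punctures over $(0,1)$, this follows from \eqref{eq_G1}, because $G_1(0)$ has distinct eigenvalues. There the line bundle is the trivial one. There are two other punctures. By the growth of their coefficients on $\C^*$, the characteristic polynomials of $G_+$ and $G_Q$ have the forms $\lambda^N+\gamma w^n$ and $\lambda^r+\gamma'w^n$. So the unitary endomorphisms $|w|^{-\mu}G_+$ and $|w|^{-\nu}G_Q$ have uniformly separated eigenvalues. By \eqref{eq_duh}, the eigenprojections of $G$ differ from those of the models by $O(e^{-\delta|t|})$. As in Lemma \ref{lem_base}, ($*$) then identifies $L_x$ with the model eigenline. This proves the claim.

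Fix $x_0\in\pi^{-1}(P)$. Extend $\Hom(L_{x_0},L_x)$ to a line bundle $\mathcal{L}_x$ on $\overline\Sigma$ by its bounded sections. The norm of $\mathcal{L}_x$ under $w$ is the corresponding extension of $\Hom(\det\mathcal{E}_{x_0},\det\mathcal{E}_x)$, which is trivial. So $\deg\mathcal{L}_x=0$. The frames from ($*$) depend continuously on $x$, by \S\ref{subsect_hk}. We obtain a continuous map
\begin{equation}\label{eq_pic}
\pi^{-1}(P)\longrightarrow\operatorname{Pic}^0(\overline\Sigma),\qquad x\longmapsto\mathcal{L}_x .
\end{equation}

\emph{Injectivity.} Suppose $\mathcal{L}_x\cong\mathcal{L}_{x'}$. The spectral correspondence \cite{BNR} gives an isomorphism $\psi:\mathcal{E}_x\to\mathcal{E}_{x'}$ which intertwines the monodromies. It is bounded, because the eigenprojections are bounded near the punctures. Transport along the $y_1$-circles extends $\psi$ to a $\db_J$-closed section of $\Hom(V_x,V_{x'})$ on $M$.

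This extension is still bounded. Indeed, the bounds on the eigenprojections hold uniformly on all translates of $Z$. Moreover, for both $x$ and $x'$, transport over a length $y_1\in[0,1]$ multiplies the norm on an eigenline by $1$, $|w|^{\nu y_1}$ or $|w|^{\mu y_1}$, according to the puncture and up to bounded factors.

Now $\nabla^*\nabla\psi=0$, so $\Delta|\psi|^2=2|\nabla\psi|^2$. Hence $|\psi|$ is constant and $\psi$ is parallel. In particular, $\psi$ is an isomorphism $V_x\to V_{x'}$ on $E$. It preserves $S$, which consists of the vectors whose norm stays bounded as $t\to-\infty$. So $x=x'$.

Thus \eqref{eq_pic} is a continuous injection between compact manifolds of real dimension $2m$, with connected target. By invariance of domain, each component of the source maps onto the target. So there is only one component.
\end{proof}

We can now prove the second part of the main theorem.

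\begin{thm}\label{thm_fib}
The map $\pi:U\to\mathcal{B}\cong\R^{2m}$ is smooth, proper and surjective, with connected fibres. Every fibre is special Lagrangian for $\omega_I$ and $\Omega=(\omega_J+i\omega_K)^m/m!$, and every regular fibre is a torus.
\end{thm}

\begin{proof}
By Proposition \ref{prop_proper} and Lemmas \ref{lem_equi} and \ref{lem_conn}, only the special Lagrangian condition remains. On the regular part of a fibre, $\sigma_J=\omega_K+i\omega_I$ vanishes. So $\omega_I$ vanishes there, and $\Omega$ restricts to $\omega_J^m/m!$. This is the Riemannian volume form, because the fibre is $J$-complex of dimension $m$.
\end{proof}

\end{document}
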